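\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\begin{document}

\begin{titlepage}
\hfill Claude. Autonomous unpublished manuscript
\vskip .8in
\begin{center}
{\Large \bf Accretion on to Dark Matter Black Holes\\[4pt] of Arbitrary Angular Momentum}
\end{center}
\vskip .6in
\begin{abstract}
\noindent
It has been proposed that primordial black holes escape the CMB bounds because they rotate, whereas the bounds rest on Bondi's spherical flow. Existing treatments of fluid accretion on to a Kerr hole are perturbative, numerical, reduced to one dimension, or confined to the stiff fluid. We prove explicit upper and lower bounds on the rate of any smooth steady Bondi-type flow, for all $0\le J\le M^2$, all temperatures, and any equation of state whose sound speed does not decrease with density. The bounds coincide at $J=0$, and for the stiff fluid at every $J$. For adiabatic index $1<\gamma\le5/3$ the Kerr rate always lies between Bondi's Newtonian rate and Michel's Schwarzschild rate. For gas at the temperatures which follow recombination, spin therefore changes the rate by less than two parts in $10^4$. We also prove a floor on the escaping free-free luminosity which is independent of $J$. In this accretion model, rotation cannot hide dark matter black holes from the CMB.
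\end{abstract}
\end{titlepage}

\section{Introduction}

If the dark matter consists of primordial black holes (PBHs) of $20$ to $10^5M_\odot$, those holes were accreting gas and emitting X-rays long before there were stars. Ricotti, Ostriker and Mack (ROM) \cite{ROM} concluded from the CMB that they make up at most about $10^{-4}$ of the dark matter. Frampton \cite{Frampton} objected that the calculation uses Bondi's spherical flow \cite{Bondi}, and argued that it does not apply to holes with angular momentum $J\neq0$. The size of the effect was not calculated.

The CMB limits have since been revised for other reasons. Ali-Ha\"imoud and Kamionkowski (AK) \cite{AK} recomputed the free-free luminosity, following Shapiro \cite{Shapiro73}, and obtained much weaker limits. Dark matter minihalos \cite{Serpico} and radiative feedback \cite{Facchinetti,Agius} were added later. The spin of the hole is not a parameter of these accretion models.

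To decide the question one needs the transonic flow in the Kerr metric, which obeys a nonlinear equation of mixed type. The case $J=0$ was solved by Michel \cite{Michel}; see \cite{CMS} for a rigorous treatment and \cite{Malec} for a comparison with Bondi's rate. For $J\ne0$ an exact solution is known when sound travels at the speed of light \cite{PST}. Shapiro \cite{Shapiro74} computed the radiation from cold infall. Beskin and Pidoprygora \cite{BP} expanded in the spin. Pariev \cite{Pariev} expanded in the temperature, leaving aside $\gamma=5/3$, for which the gas near the horizon is not cold.

Aguayo-Ortiz {\it et al.} \cite{Aguayo} described the effect of spin at arbitrary temperature as an open problem and simulated it. At maximal spin they found reductions of $10\%$ for ultrarelativistic gas and up to $50\%$ for a stiff fluid. More recent analytic work imposes the critical condition at each polar angle separately \cite{Revisit}, keeps only the equatorial plane \cite{ChenLin}, or treats a collisionless gas \cite{MMS}.

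We shall bound the rate without solving for the flow and without any expansion. For a polytrope with $1<\gamma\le5/3$ the outcome is
\begin{equation}
\dot M_{\rm Bondi}\ \le\ \dot M(J)\ \le\ \dot M_{\rm Michel}\ \le\ e^{9c_\infty/2}\,\dot M_{\rm Bondi},
\qquad 0\le J\le M^2 ,
\label{main}
\end{equation}
where $c_\infty$ is the ambient sound speed in units of the speed of light. Two classical ideas are used: the choking of a nozzle, and the comparison principle for subsonic flow \cite{Gilbarg}. The main new step is a comparison potential which stays subsonic all the way to the Kerr horizon. It gives the {\it lower} bound, which is the one that a CMB limit requires.

\section{Kerr Metric and Steady Flow}

We set Newton's constant and the speed of light to one, and reserve $c$ for the sound speed. In Boyer-Lindquist coordinates, with $a=J/M\in[0,M]$, define
\begin{gather*}
U=r^2+a^2,\quad \Sigma=r^2+a^2\cos^2\theta,\quad \Delta=U-2Mr,\quad W=2MrU,\\
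A=\Delta\Sigma+W=U^2-a^2\Delta\sin^2\theta,\quad A_e(r)=r^2U+2Ma^2r,\quad w(r)=r^2/U .
\end{gather*}
The horizon is at $r_+=M+\sqrt{M^2-a^2}$ and the lapse is $\alpha=(\Delta\Sigma/A)^{1/2}$. Outside the horizon $A_e\le A\le U^2$. Both $A_e$ and $w$ increase with $r$, and $w\ge w_+\equiv r_+/2M\ge\frac12$. Angle brackets will denote averages over the unit sphere.

The gas is an isentropic test fluid of rest-mass density $n$ and specific enthalpy $h$, normalised to $h=1$ at infinity. We assume that $n(h)$ is $C^2$ on an open interval containing $[1,\infty)$, and that
\begin{equation}
c^2=\frac{d\ln h}{d\ln n}\quad\hbox{lies in $(0,1]$ and does not decrease with $h$.}
\label{eos}
\end{equation}
This includes all polytropes with $1<\gamma\le2$ and all fluids of constant sound speed. It is convenient to use
\begin{equation}
x=h^2-1,\qquad N(x)=\frac nh,\qquad \kappa(x)=\frac{xN'}{N}=\frac{x(1-c^2)}{2c^2(1+x)} .
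\end{equation}

Gas which is uniform and at rest at infinity has no vorticity or angular momentum, so $hu_\mu=\partial_\mu[-t+\psi(r,\theta)]$. The normalisation of $u_\mu$ and the continuity equation read
\begin{gather}
\Delta\Sigma\,x=W-\Delta^2\psi_r^2-\Delta\psi_\theta^2 ,\label{norm}\\
Q[\psi]\equiv\frac1N\Big[\partial_r(N\Delta\psi_r)+\frac1{\sin\theta}\partial_\theta(N\sin\theta\,\psi_\theta)\Big]=0 .\label{cont}
\end{gather}
The accretion rate is $\dot M=-4\pi\langle N\Delta\psi_r\rangle$. The speed $v$ seen by a zero angular momentum observer (ZAMO) is poloidal and satisfies
\begin{equation}
v^2=1-h^2\alpha^2=(\Delta^2\psi_r^2+\Delta\psi_\theta^2)/A .
\label{speed}
\end{equation}

By a {\it Bondi-type flow} we mean an axisymmetric solution $\psi\in C^2((r_+,\infty)\times S^2)$ such that, uniformly in angle,
\begin{equation}
-r^2\psi_r\to\frac{\dot M}{4\pi n_\infty}\quad(r\to\infty),\qquad\quad
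-\Delta\psi_r\to2Mr_+\quad(r\to r_+).
\label{bc}
\end{equation}
The first condition says that the distant inflow is spherical. The second holds whenever the four-velocity is regular on the future horizon, and it implies $\dot M\ge0$. Nothing is assumed about the sonic surface.

For each $x>0$ put
\begin{equation}
R_x=\frac{2M(1+x)}{x+c^2}\ge2M,\qquad r_x=\frac{R_x+\sqrt{R_x^2-4a^2}}2,\qquad {\cal M}(x)=4\pi R_x^2Nc .
\label{sonic}
\end{equation}
In the Schwarzschild metric, $R_x$ is the radius at which gas in the state $x$ moves at its sound speed, and ${\cal M}$ is the corresponding flux. In the Kerr metric, $r_x$ is that radius on the axis. We write $\dot M_0=\inf_{x>0}{\cal M}(x)$, and $r_s$ for the value of $R_x$ at which the infimum is attained, when it is. Finally let
\begin{equation}
\underline\kappa(w,x)=\min_{1\le\lambda\le1/w}\kappa(\lambda x),\qquad
\underline N(w,x)=n_\infty\exp\int_0^x\underline\kappa(w,y)\,\frac{dy}y .
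\label{under}
\end{equation}
Both functions are nondecreasing in $w$. We have $\underline N\le N$, with equality if $w=1$ or if $\kappa$ is nondecreasing.

\section{Accretion Rate $\dot M$}

{\bf Theorem 1.} {\it Assume (\ref{eos}). For $0\le a\le M$, every Bondi-type flow satisfies}
\begin{align}
\dot M&\ \ge\ 4\pi F_*,\qquad F_*\equiv\inf_{x>0}\ \underline N\big(w(r_x),x\big)\,c(x)\sqrt{A_e(r_x)} ,\label{lower}\\
\dot M&\ \le\ {\cal M}(x)\Big(1-\frac{2Ma^2}{R_x^3}+\frac{18a^4}{5R_x^4}\Big)\quad\hbox{\it for every }x>0 .\label{upper}
\end{align}

\bigskip\noindent
At $a=0$ the two bounds force $\dot M=\dot M_0$, so $\dot M_0$ is Michel's rate. Since $a^2\le MR_x/2$, the bracket in (\ref{upper}) is less than one for $a>0$. Hence spin never increases the rate. At $R_x=r_s$ the $a^2$ term is the slow-rotation correction, due to \cite{BP}. Here it is part of an inequality valid up to $a=M$.

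\bigskip\noindent
{\bf Proof of the lower bound.} Suppose $\dot M<4\pi F_*$. We construct a radial potential $\chi(r)$ which is subsonic and has $Q[\chi]>0$, and then show that $\psi-\chi$ has an interior minimum, which is impossible.

\medskip\noindent
{\it Step 1: a subsonic region.} Let
\[
{\cal V}(r,x)=W-\Delta Ux=U\,[\,2M(1+x)r-xU\,]
\]
and let $G$ be the open set of $(r,x)$ with $r>r_+$, $x>0$ and
\[
0<{\cal V}<c(x)^2A_e(r),\qquad \partial_r{\cal V}<0 .
\]
The ratio ${\cal V}/U^2=1-(1+x)(1-2Mr/U)$ decreases with $r$ and equals $c^2$ at $r=r_x$. So $r\ge r_x$ on the closure of $G$, and there
\begin{equation}
\underline N\big(w(r),x\big)\,c(x)\sqrt{A_e(r)}\ \ge\ F_* .
\label{edge1}
\end{equation}
For $r\ge a$, $\ln U$ is concave. So is the logarithm of the other factor of ${\cal V}$, where that factor is positive. A zero of $\partial_r{\cal V}$ with ${\cal V}>0$ is therefore a maximum in $r$, at which ${\cal V}\ge{\cal V}(r_x,x)\ge c^2A_e(r_x)$. Thus on the closure of $G$
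\begin{equation}
{\cal V}>0\ \hbox{ and }\ \partial_r{\cal V}=0\quad\Longrightarrow\quad\underline N\big(w(r),x\big)\sqrt{\cal V}\ \ge\ F_* .
\label{edge2}
\end{equation}

\medskip\noindent
{\it Step 2: a curve which cannot leave $G$.} Choose $F$ with $\dot M/4\pi<F<F_*$. For large $r_0$ define $x_0$ by ${\cal V}(r_0,x_0)=F^2/n_\infty^2$. Then $x_0\simeq2M/r_0$ and $\partial_r{\cal V}\simeq-2Mr_0^2$. We can therefore fix $r_0$, and then $\delta>0$, so that $(r_0,x_0)\in G$ and
\begin{equation}
F_1\equiv e^\delta FN(x_0)/n_\infty<F_*,\qquad -\Delta\psi_r<F/n_\infty\ \hbox{ on }r=r_0 .
\label{start}
\end{equation}
Write $V(r)={\cal V}(r,x(r))$ and integrate inward from $(r_0,x_0)$ the equation
\begin{equation}
\frac{V'}{2V}+\frac{\underline\kappa(w(r),x)}{x}\,x'=\frac{\delta\,x'}{(1+x)^2} .
\label{ode}
\end{equation}
Since $V'=\partial_r{\cal V}-\Delta Ux'$, this is
\[
\Big[\frac{\Delta U}{2V}-\frac{\underline\kappa}x+\frac\delta{(1+x)^2}\Big]x'=\frac{\partial_r{\cal V}}{2V}.
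\]
In $G$ we have $V<c^2U^2$, so $\Delta U/2V=(U^2-V)/[2V(1+x)]>\kappa/x$. The bracket is positive, and $x'<0$.

We now integrate (\ref{ode}) from $r_0$ down to $r$. Along the way $w$ is at least $w(r)$, so
\begin{equation}
\underline N\big(w(r),x(r)\big)\sqrt{V(r)}\ \le\ e^\delta\,\underline N\big(w(r),x_0\big)\sqrt{V(r_0)}\ \le\ F_1 .
\label{lyap}
\end{equation}
Suppose the solution left $G$ at some $r_1>r_+$. The function $x$ is monotone and less than $W/\Delta U$, so it has a finite limit there. By (\ref{ode}), $V$ has a positive limit. By (\ref{edge1}), (\ref{edge2}) and (\ref{lyap}), the limit point has $V<c^2A_e$ and $\partial_r{\cal V}<0$. It lies in $G$, a contradiction. The solution therefore exists on $(r_+,r_0]$, and (\ref{edge1}) and (\ref{lyap}) give
\begin{equation}
\sqrt V\le(F_1/F_*)\,U .
\label{slow}
\end{equation}

\medskip\noindent
{\it Step 3: the comparison potential.} Define $\chi$ by $\Delta\chi'=-\sqrt V$. By (\ref{norm}), its value of $h^2-1$ at $(r,\theta)$ is $\lambda x(r)$, where $\lambda=U/\Sigma\in[1,1/w]$ and $\partial_r\lambda\le0$. Its speed satisfies
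\[
v^2=V/A\le V/A_e<c(x)^2\le c(\lambda x)^2,
\]
so it is subsonic at every angle. Using $x'<0$ and (\ref{ode}),
\[
-\frac{Q[\chi]}{\sqrt V}=\frac{V'}{2V}+\kappa(\lambda x)\Big(\frac{x'}x+\frac{\partial_r\lambda}\lambda\Big)\le\frac{V'}{2V}+\underline\kappa\,\frac{x'}x<0 .
\]

\medskip\noindent
{\it Step 4: the contradiction.} By (\ref{start}), $\partial_r(\psi-\chi)>0$ on $r=r_0$. By (\ref{bc}) and (\ref{slow}), $-\Delta\,\partial_r(\psi-\chi)$ exceeds a positive constant near the horizon, where $U\to2Mr_+$. As $\int dr/\Delta$ diverges there, $\psi-\chi\to+\infty$ uniformly as $r\to r_+$. Hence $\psi-\chi$ has a minimum with $r_+<r<r_0$.

At that point the two potentials have the same, purely radial, gradient. The terms of $Q$ without second derivatives agree, and the remaining terms give
\[
Q[\psi]-Q[\chi]=\Delta\,\frac{c^2-v^2}{c^2(1-v^2)}\,(\psi-\chi)_{rr}+\nabla^2_{S^2}(\psi-\chi)\ \ge\ 0 .
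\]
This contradicts $Q[\psi]=0<Q[\chi]$. \hfill$\Box$

\bigskip\noindent
{\bf Proof of the upper bound.} Fix $x$ and write $R=R_x$. If $R=2M$ then $c(x)=1$, and $N$ takes its largest value at $x$. The horizon condition gives
\begin{equation}
\dot M\le8\pi Mr_+N(x)={\cal M}(x)\,r_+/2M,
\label{stiff}
\end{equation}
which implies (\ref{upper}).

For $R>2M$ we evaluate the flux on the surface $r=r(\theta)$ on which $\alpha^2=1-2M/R$. By (\ref{speed}) and the Cauchy-Schwarz inequality,
\[
\dot M=-4\pi\big\langle N(\Delta\psi_r-r_\theta\psi_\theta)\big\rangle\le4\pi\big\langle Nv\sqrt{A(1+T)}\big\rangle,\qquad T=r_\theta^2/\Delta .
\]
At fixed $\alpha$ we have $d\ln(Nv)/d\ln h=c^{-2}-v^{-2}$. So $Nv$ is largest in the sonic state, where it equals $N(x)c(x)$. It remains to bound the area of the surface.

Take units with $R=1$ and put $m=2M$, $e=a^2$, $\mu=\cos\theta$. The surface is $A=rU$, that is
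\[
E(r,\mu)\equiv r+\frac{e\mu^2}r+\frac{me(1-\mu^2)}U=1 .
\]
We have $E=m<1$ at the horizon. Outside it, $mr\le U$ gives $E_r\ge(r^2-e)/U>0$. There is thus a unique smooth root $r(\mu)\le1$. It obeys $1\le r+e/r\le r+a\le2r$. Using $E_\mu=2e\mu\Delta/rU$ and $\Delta\le(r-a)^2$,
\[
T\le\frac{4e^2\mu^2(1-\mu^2)}{r^2(r+a)^2}\le16e^2\mu^2(1-\mu^2),\qquad\langle T\rangle\le\frac{32}{15}e^2 .
\]
Next, $1-r\ge d\equiv eg/(1+e)$, where $g=\mu^2+m(1-\mu^2)\le1$. Hence
\[
A=r^3+er\le1+e-(3+e)d+3d^2\le1+e-3eg+5e^2 .
\]
Since $\langle g\rangle=(1+2m)/3$, we get $\langle A\rangle\le1-2me+5e^2$. Therefore
\[
\big\langle\sqrt{A(1+T)}\big\rangle\le\tfrac12\big(1+\langle A\rangle+\langle T\rangle\big)\le1-me+\tfrac{107}{30}e^2,
\]
which gives (\ref{upper}). \hfill$\Box$

\bigskip\noindent
{\bf Corollary.} {\it If the sound speed is constant, then $r_+/2M\le\dot M/\dot M_0\le1$. The lower value is attained by the stiff fluid, $c=1$.}

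\medskip\noindent
{\bf Proof.} Here $\kappa$ is nondecreasing, so $\underline N=N$. Let $a>0$, $m=2M/R_x$ and $w=w(r_x)$. Then $A_e(r_x)=R_x^4w^2(1-\eta)$ with $\eta=(1-w)(1-m)$. Also
\[
m\ge m^2=\frac{w(1-w)}{w_+(1-w_+)}\ge\frac{1-w}{1-w_+},
\]
which gives $\eta\le w-w_+$. So $w\sqrt{1-\eta}\ge w-\eta\ge w_+$, and (\ref{lower}) gives the claim. For $c=1$, (\ref{stiff}) gives equality, in agreement with \cite{PST}. \hfill$\Box$

\section{Bondi's Rate as a Floor}

For a polytrope of index $1<\gamma\le5/3$, write $\nu=1/(\gamma-1)\ge\frac32$ and $Y=h-1$. Then
\[
n(h)=n_\infty(1+Y/\epsilon)^\nu,\qquad c^2=\frac{Y+\epsilon}{\nu h}\le\frac23,\qquad\epsilon=\nu c_\infty^2\in(0,1] .
\]
The endpoint $\epsilon=1$ has constant sound speed and so includes isothermal gas. Bondi's rate is
\begin{equation}
\dot M_B=\frac{\pi M^2n_\infty}{c_\infty^3}\Big(\frac2{5-3\gamma}\Big)^{\frac{5-3\gamma}{2(\gamma-1)}}
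=3\sqrt3\,\pi M^2\inf_{Y>0}\frac{n(1+Y)}{(2Y)^{3/2}} .
\label{bondi}
\end{equation}
The infimum is at $Y=3\epsilon/(2\nu-3)$. The $\gamma$-dependent factor is at least one, and equals one at $\gamma=5/3$.

\bigskip\noindent
{\bf Theorem 2.} {\it For these polytropes, at any temperature and any spin, every Bondi-type flow satisfies $\dot M_B\le\dot M\le\dot M_0\le e^{9c_\infty/2}\dot M_B$.}

\medskip\noindent
{\bf Proof.} The middle inequality follows from (\ref{upper}). For the first, fix $x$ and put $R=R_x$, $m=2M/R<1$ and $w=w(r_x)$. Let ${\cal T}$ be $4\pi$ times the expression under the infimum in (\ref{lower}). We must show ${\cal T}\ge\dot M_B$.

\medskip\noindent
{\it Step 1: the function $\underline N$.} In terms of the increasing function $\phi(Y)=\nu Y/(Y+\epsilon)$,
\[
\kappa=\phi(Y)\,\frac{h+1}{2h}-\frac{1-h^{-2}}2 .
\]
Let $\tilde h=\sqrt{1+x/w}$ and $\tilde Y=x/(\tilde h+1)$. Then $\tilde h\le h/\sqrt w$ and $\sqrt w\,Y\le\tilde Y\le Y$. For $1\le\lambda\le1/w$, at fixed $w$,
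\[
\kappa(\lambda x)\ge\phi(\tilde Y)\,\frac{\tilde h+1}{2\tilde h}-\frac{1-\tilde h^{-2}}2=\frac{d}{d\ln x}\ln\frac{n(1+\tilde Y)}{\tilde h} .
\]
Integration gives $\underline N\ge\sqrt w\,n(1+\sqrt w\,Y)/h$. Also $A_e\ge r_x^2U(r_x)=w^3R^4$, and $c^2/h^2=h^{-2}-1+m$. Hence
\[
{\cal T}\ge4\pi R^2w^2f(h),\qquad f(H)\equiv n\big(1+\sqrt w\,(H-1)\big)\sqrt{H^{-2}-1+m}.
\]

\medskip\noindent
{\it Step 2: $f(h)\ge w^{1/4}f(H)$ for every $H\ge1$ at which $f$ is defined.} The logarithmic derivative of the first factor of $f$ with respect to $H$ lies between $\sqrt w/c(H)^2$ and $1/c(H)^2$. That of the second is $-1/v^2$, with $v^2=1-H^2(1-m)$. For $H\ge h$ we have $v\le c(H)$, so $f$ is nonincreasing. For $H<h$, put $t=h^2/H^2$ and $c=c(h)$. Then
\[
\frac{f(H)^2}{f(h)^2}\le\frac{1+(t-1)/c^2}{t^{\sqrt w/c^2}}\le\frac{1+(t-1)/c^2}{1+\sqrt w\,(t-1)/c^2}\le\frac1{\sqrt w}.
\]
The second step is Bernoulli's inequality, which applies because $\sqrt w\ge1/\sqrt2>2/3\ge c^2$.

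\medskip\noindent
{\it Step 3: the choice of $H$.} Define $H>1$ by $1-m=(H+2)/3H^3$. Then
\[
m=\frac{(H-1)(3H^2+3H+2)}{3H^3},\qquad H^{-2}-1+m=\frac{2(H-1)}{3H^3}.
\]
Bounding the density in $f(H)$ from below by (\ref{bondi}), we obtain
\begin{equation}
{\cal T}/\dot M_B\ \ge\ w^3\,\Phi(H),\qquad\Phi(H)=\frac{64H^{5/2}}{(3H+3+2/H)^2} .
\label{Phi}
\end{equation}
The function $\Phi$ is increasing. On $[1,4]$ we have $3H+3+2/H\le8\sqrt H$, because the left side is convex, the right side is concave, and the inequality holds at both ends. So $\Phi\ge H^{3/2}$ on $[1,4]$. For $H\ge4$ it follows that $\Phi\ge8\ge w^{-3}$.

It remains to show $w\ge H^{-1/2}$ on $[1,4]$. Since $a\le M$, we have $w\ge(1+S)/2\ge\sqrt S$ with $S=\sqrt{1-m^2}$. For $H\le3$ the identity
\[
H^2S^2-1=\frac{(H-1)(4+8H+9H^2-3H^3)}{9H^4}
\]
gives $S\ge1/H$, as required. For $3\le H\le4$ we have $S^2\ge1-m\ge1/32$, so $w>0.58>3^{-1/2}$. This proves $\dot M\ge\dot M_B$.

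\medskip\noindent
{\it Step 4: the last inequality.} The function ${\cal R}(h)=3\sqrt3\,\pi M^2n\,(1-h^{-2})^{-3/2}$ has $d\ln{\cal R}/d\ln h=c^{-2}-3/x$. The expression $h(x-3c^2)$ is convex in $h$, negative at $h=1$ and eventually positive. So ${\cal R}$ is least at the single root of $x=3c^2$, where ${\cal R}={\cal M}$. Therefore, for all $Y>0$,
\[
\dot M_0\le{\cal R}(1+Y)\le b(Y)(1+Y)^{9/4},\qquad b(Y)\equiv3\sqrt3\,\pi M^2\,\frac{n(1+Y)}{(2Y)^{3/2}} .
\]
For $Y\le c_\infty$ this gives $\dot M_0\le b(Y)(1+c_\infty)^{9/4}$. For $Y\ge c_\infty$, note that $n/(Y+\frac32c_\infty^2)^{3/2}$ is nondecreasing, because $\nu\ge\frac32$. Hence $b(c_\infty)\le b(Y)(1+\frac32c_\infty)^{3/2}$. In both cases $\dot M_0\le e^{9c_\infty/2}b(Y)$, and $\inf b=\dot M_B$. \hfill$\Box$

\bigskip
Hydrogen at $3000\,$K or less has $c_\infty\lesssim3\times10^{-5}$. The Table shows the bounds on $\dot M/\dot M_0$ at maximal spin for this gas and for two hot fluids. The entry $0.84$ is a hand evaluation of (\ref{lower}), whose minimum lies near $R_x=2.8M$.

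\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Gas ($a=M$) & Lower bound & Upper bound & Simulation \cite{Aguayo}\\
\hline\hline
$\gamma\le5/3$, $c_\infty\le3\times10^{-5}$ & $0.9998$ & $1$ & --\\
\hline
$c^2=1/3$ & $0.84$ & $0.971$ & $0.9$\\
\hline
$c=1$ & $1/2$ & $1/2$ & $0.5$\\
\hline
\end{tabular}
\end{center}

\section{CMB Distortion}

The CMB responds to the luminosity, which is generated near the horizon. Spin might matter there even though it does not change $\dot M$.

AK take the gas to be optically thin and approximate its free-free emissivity along the adiabat by a power law, equivalent to $j=j_0n^{8/3}$. They integrate this over a free-fall density profile and neglect the capture of photons. At Bondi's rate, their Eqs.~(56) and (57) amount to
\[
L_B=4\pi j_0\int_{2M}^\infty\Big(\frac{\dot M_B}{4\pi\sqrt{2Mr^3}}\Big)^{8/3}r^2dr .
\]
We keep their emissivity, isotropic in the rest frame of the gas, and neglect its reaction on the flow. We do not assume free fall. Let $L_{\rm em}$ be the power, in energy at infinity, emitted from $r_+<r\le M/c_\infty$. Let $L_{\rm esc}$ be the part which escapes.

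\bigskip\noindent
{\bf Theorem 3.} {\it For the flows of Theorem 2 with $c_\infty\le10^{-4}$, and for every $0\le a\le M$,}
\begin{equation}
L_{\rm em}\ge0.99\,(2M/r_+)^{1/6}L_B,\qquad\quad L_{\rm esc}\ge L_B/5 .
\label{lum}
\end{equation}

\noindent
{\bf Proof.} {\it Emission.} Since $-u_t=1/h$, we have $L_{\rm em}=4\pi\int\langle\Sigma j/h\rangle dr$. On a sphere with $r\le M/c_\infty$, any part where $h<1$ carries a mass flux of at most $4\pi n_\infty U\le8c_\infty\dot M_B$. On the rest, (\ref{norm}) gives $|\Delta\psi_r|\le\sqrt W$, and $j/h\ge j_0N^{8/3}$. Theorem 2 and Jensen's inequality then give
\begin{equation}
\big\langle{\bf 1}_{h\ge1}\,\Sigma j/h\big\rangle\ \ge\ j_0\,r^2\Big(\frac{(1-8c_\infty)\dot M_B}{4\pi\sqrt W}\Big)^{8/3}.
\label{shell}
\end{equation}
Now $r^2\ge\sqrt w\,(r^2+a^2/3)\ge\sqrt{w_+}\,W'/6M$. Also $W(r_+)=16M^4w_+^2$ and $W(M/c_\infty)\ge2M^4/c_\infty^3$. Integrating in $W$,
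\[
L_{\rm em}/L_B\ge(1-8c_\infty)^{8/3}(1-2c_\infty)\,w_+^{-1/6},
\]
which is the first claim.

\medskip\noindent
{\it Escape cone.} Consider a photon emitted at $r>4M$ with unit energy at infinity and axial angular momentum $\ell$. Its radial motion obeys $\Sigma^2\dot r^2=Z\equiv\Pi^2-\Delta K$. Here
\[
\Pi=U-a\ell=\Sigma-aX\sin\theta>0,\qquad K=p_\theta^2+X^2,\qquad X=\ell/\sin\theta-a\sin\theta .
\]
At a turning point, $Z'$ has the sign of $2r\Delta-(r-M)\Pi$, and $\Pi\,(1-a\sin\theta/\sqrt\Delta)\le\Sigma$. For $r>4M$ the expression $2r\Delta(1-a\sin\theta/\sqrt\Delta)-(r-M)\Sigma$ is smallest on the equator. There it equals
\[
r\big[(\sqrt\Delta-a)^2-Mr\big]\ge r\big[(r-2M)^2-Mr\big]>0 .
\]
We recover the familiar fact that every turning point beyond $4M$ is a periapsis. In particular, all outgoing photons escape.

Let $\beta^2=p_\theta^2+\ell^2/\sin^2\theta$ at emission, so that $|\ell|\le\beta\sin\theta$. Keeping $\theta$ at its emission value,
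\[
Z(r')=A(r',\theta)-4Mar'\ell+a^2\ell^2-\Delta(r')\beta^2 .
\]
For $\beta>7M$, the resulting upper bound on $Z(4M)$ is largest at $\sin\theta=1$ and $a=M$. This gives $Z(4M)\le-8M^2(\beta-7M)(\beta+5M)<0$, so these photons also escape.

If $\beta\le7M$, the angle $\vartheta$ between the photon and the radial direction in the ZAMO frame satisfies
\[
\sin\vartheta\le\frac{\beta\sqrt{\Delta/A}}{1-\Omega\beta}\le\frac{7M}r,\qquad\Omega=\frac{2Mar}A .
\]
The last step uses $\sqrt{\Delta/A}\le(1-Mr/U)/r$ and $7M\Omega\le14M^3/rU\le Mr/U$. Thus every photon outside the inward cone of half-angle $\arcsin\min(1,7M/r)$ escapes.

\medskip\noindent
{\it Escaping fraction.} In the ZAMO frame the emitted power is distributed over directions ${\bf k}$ as $(1-{\bf v}\cdot{\bf k})^{-3}$. Frame dragging adds to the energy at infinity a term odd in $k_\phi$. This integrates to zero, because both ${\bf v}$ and the axis of the cone are poloidal.

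The fraction of the power outside the cone is least when ${\bf v}$ points along its axis. With $\mu$ the cosine of the half-angle, that fraction is
\[
{\cal F}(v,\mu)=\frac{(1-v^2)^2}2\int_{-1}^\mu\frac{d\mu'}{(1-v\mu')^3}=\frac{(1-v)^2(1+\mu)(2+v-v\mu)}{4(1-v\mu)^2}.
\]
It increases with $\mu$, and decreases with $v$ because a larger speed shifts the distribution forward. Where $h\ge1$ we have $v^2\le W/A\le t\equiv2M/r$. Inserting this in (\ref{shell}),
\[
\frac{L_{\rm esc}}{L_B}\ge(1-8c_\infty)^{8/3}\int_{2c_\infty}^{1/2}I(t)\,dt,\qquad
I(t)=\frac{{\cal F}\big(\sqrt t,\sqrt{\max(0,1-49t^2/4)}\,\big)}{(1+t^2/4)^{4/3}} .
\]
The function $I$ is decreasing and at most one. Rounded down, its values are
\begin{center}
\begin{tabular}{c|cccccccc}
$t$ & .05 & .10 & .15 & .20 & .25 & .30 & .40 & .50\\
\hline
$I$ & .984 & .920 & .789 & .593 & .357 & .126 & .084 & .053
\end{tabular}
\end{center}
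The lower Riemann sum on $[0,\frac12]$ exceeds $0.202$. Hence $L_{\rm esc}/L_B>0.997\,(0.202-0.0002)>1/5$. \hfill$\Box$

\bigskip
At fixed black hole mass and deposition efficiency, the energy given to the plasma is proportional to $f_{\rm PBH}L$, where $f_{\rm PBH}$ is the dark matter fraction. Suppose that a limit $f_{\rm PBH}\le f_0$ has been obtained from $L_B$. With the same neglect of photon capture, Theorem 3 gives $f_{\rm PBH}\le1.02f_0$ for any distribution of spins. With capture included it gives $f_{\rm PBH}\le5f_0$. The factor five is not a pure spin effect, since it also covers the capture and redshift which occur at $J=0$. By contrast, the proposal of \cite{Frampton} needs rotation to weaken the ROM limit by a factor of $10^4$.

\section{Discussion}

The dependence of Bondi-type accretion on the angular momentum of the hole is now bounded for all spins and temperatures. The effect can be large for a relativistically hot fluid, reaching a factor of two for the stiff one. For polytropes with $\gamma\le5/3$ the rate never falls below the Newtonian formula on which the CMB limits are built, and for cold gas it hardly moves at all.

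This reverses the conclusion of \cite{Frampton} within the accretion model to which that paper objected. The limits cannot be applied to non-rotating holes and withheld from rotating ones, so they give no basis for separating stellar from primordial holes by their spin. Likewise, the faintness of M87 relative to Bondi's prediction cannot be ascribed to the spin of its black hole alone.

The theorems are bounds on every smooth steady flow, and do not assert that such a flow exists. Existence is known for $a=0$ \cite{CMS} and for the stiff fluid \cite{PST}. Otherwise it is supported by the expansions \cite{BP,Pariev} and the simulations \cite{Aguayo}.

We have also not derived a new numerical limit on $f_{\rm PBH}$. Compton drag, non-adiabatic cooling, ionization fronts, magnetic fields, motion of the hole and angular momentum of the {\it gas} all lie outside our hypotheses. Some of these effects change the limits by orders of magnitude \cite{AK,Serpico,Facchinetti,Agius}. An escape from the CMB constraints would have to come from physics of this kind, since the rotation of the hole does not by itself provide one.

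\end{document}
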